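\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sam}{\mathsf{sam}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\Poi}{\mathrm{Poi}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\title{Distribution-Free Testing of Any Class\\ with a Near-Optimal Number of Samples}
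\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one sample-based distribution-free tester is nearly optimal for every class of Boolean functions: reject when no member of the class fits the sample. If some two-sided tester uses $q$ samples at distance $\eps/2$, then this one-sided tester uses $O(q\log q)$ samples at distance $\eps$. The bound is tight, and it replaces a quadratic bound of Goldreich and Ron. We also show that a class of VC dimension $d$ whose minimal violations have size at most $t$ is testable with $O(t^2d^{1-1/t}/\eps)$ samples. Together, these results determine the exponent of testing $H$-freeness of edge distributions for almost all graphs $H$.
\end{abstract}

\section{Introduction}

Let $\calC$ be a nonempty class of Boolean functions on a finite set $X$. A set $S\subseteq X$ is a \emph{violation} for a function $f$ if no member of $\calC$ agrees with $f$ on $S$. In \emph{sample-based distribution-free testing}, introduced by Goldreich, Goldwasser and Ron \cite{GGR98}, an algorithm receives pairs $(x,f(x))$ with $x$ drawn from an unknown distribution $\calD$. It must decide whether $f\in\calC$ or $f$ is $\eps$-far from $\calC$ under $\calD$. We write $\sam(\calC,\eps)$ for the number of samples needed when two-sided error is allowed.

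The simplest tester rejects when its sample contains a violation. We call the number of samples that it needs the \emph{birthday number} $\bd(\calC,\eps)$, since it measures how long one waits for a random sample to contain an edge of the hypergraph of violations. This is exactly the sample complexity of one-sided testing. In PAC learning, searching for a consistent hypothesis is always optimal up to a logarithmic factor \cite{SB14}. Is the same true in testing? A two-sided tester has other evidence available, such as the frequency of repeated points, and for a \emph{known} distribution this or simple label counts can make it far more efficient.

Goldreich and Ron \cite{GR16} showed that the gap is at most quadratic: a distribution-free tester with $q$ samples yields a one-sided tester for the uniform distribution with $\tilde O(q^2)$ samples. The only gap we know of in the literature is logarithmic. For constant $\eps$, functions with at most $d$ ones can be tested with $O(d/\log d)$ samples \cite{VV17,BFH21,FH25}, although every violation has more than $d$ points. Blais, Ferreira Pinto Jr.\ and Harms \cite{BFH21} obtained two-sided lower bounds from support-size estimation for classes that shatter all small subsets of a large set, and Chen, Fei and Patel \cite{CFP24} extended this approach to conjunctions and decision lists. The method does not address classes whose violations have constant size.

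For such classes the main tool is a birthday paradox lemma for hypergraphs from \cite{CFP24}, which generalizes an argument of Dolev and Ron \cite{DR11}. It finds a violation of size $t$ with $O_t(|X|^{1-1/t}/\eps)$ samples. Fei \cite{Fei26} recently studied the class of $H$-free graphs, viewed as functions on pairs of vertices. He obtained the sample complexities $n^{4/3\pm o(1)}$ for the triangle, $n^{9/8\pm o(1)}$ for the square, and $\Theta(n^{1-1/t})$ for trees with $t$ edges. The square required a long case analysis, and the problem was left open for other graphs $H$.

Thus two questions remained. First, can two-sided error save a polynomial factor, or does the birthday number govern every class? Second, how large is the birthday number when the domain is much larger than the VC dimension?\medskip

\noindent\textbf{Our Contribution.} We settle the first question.

\begin{theorem}\label{thm:main}
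Let $\calC$ be any class, let $\eps\in(0,1]$ and $\eta\in(0,1/2]$, and let $q=\sam(\calC,(1-\eta)\eps)$. Then
\[
\sam(\calC,\eps)\le \bd(\calC,\eps)= O\left(\frac{q\log (2q)}{\eta}\right),
\]
where the hidden constant is absolute.
\end{theorem}

Taking $\eta=1/2$ gives
\[
\Omega\left(\frac{\bd(\calC,2\eps)}{\log (2\,\bd(\calC,2\eps))}\right)\le \sam(\calC,\eps)\le \bd(\calC,\eps)\qquad\text{for all $\eps\le 1/2$.}
\]
So every one-sided lower bound is a two-sided lower bound, up to a logarithmic factor. Both losses are necessary. The logarithm is needed for functions with at most $d$ ones, and if the two distance parameters must be equal, then the gap can be quadratic (Proposition~\ref{prop:gap}).

For the second question, call $\calC$ \emph{$t$-local} if, for every $f$, every minimal violation has at most $t$ points. The least such $t$ is the dual Helly number of \cite{BHMZ20}. We show that for constant $t$, testing a $t$-local class is polynomially easier than learning it.

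\begin{theorem}\label{thm:local}
Every $t$-local class of VC dimension at most $d$, where $d\ge1$, has a one-sided sample-based distribution-free tester with $O(t^2d^{1-1/t}/\eps)$ samples.
\end{theorem}

The exponent is optimal for every $t$, by Fei's lower bound for trees. We give two applications. Let $\ex(n,H)$ be the largest number of edges in an $H$-free graph on $n$ vertices. Call $H$ \emph{triangle-connected} if any two of its edges are linked by a sequence of edges in which consecutive ones lie in a common triangle. Cliques, wheels and almost all graphs are triangle-connected.\footnote{It suffices that any three vertices have a common neighbor. A random graph on $v$ vertices fails this with probability at most $v^3(7/8)^{v-3}$.}

\begin{theorem}\label{thm:graphs}
Let $H$ be a fixed graph with $t\ge2$ edges and no isolated vertices. Then $H$-freeness of $n$-vertex graphs is testable with $O(\ex(n,H)^{1-1/t}/\eps)$ samples. For constant $\eps\le1/(2t)$, the two-sided sample complexity is
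\begin{enumerate}
\item $n^{2-2/t-o(1)}$ if $H$ is triangle-connected or an odd cycle; and
\item $n^{3/2-3/(4r)-o(1)}$ if $H=K_{2,r}$ with $r\ge2$.
\end{enumerate}
\end{theorem}

The upper bound contains Fei's bounds for triangles, squares and trees. For the hexagon it gives $O(n^{10/9}/\eps)$, whereas learning needs $\Theta(n^{4/3})$ samples for constant $\eps$. We do not know whether $10/9$ is the right exponent, and we do not obtain an explicit exponent for every $H$.

For a finite poset $P$, let $m(P)$ be the largest $m$ for which there are distinct elements $x_1,\dots,x_m$, $y_1,\dots,y_m$ with $x_i<y_j$ if and only if $i=j$. The next result sharpens the $O(\sqrt{|P|}/\eps)$ bound of \cite{BFH21} to one that is nearly tight on each poset.

\begin{theorem}\label{thm:poset}
Let $m=m(P)\ge1$. Monotonicity of Boolean functions on $P$ is testable with $O(\sqrt m/\eps)$ samples, and requires $\Omega(\sqrt m/\log (2m))$ samples when $\eps\le1/4$.
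\end{theorem}

Section~\ref{sec:prelim} fixes definitions and states two birthday paradox lemmas, whose proofs are deferred to Section~\ref{sec:birthday}. Section~\ref{sec:warmup} is a warm-up on the quadratic bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}. Section~\ref{sec:local} proves Theorem~\ref{thm:local} and the upper bounds of the two applications, and Section~\ref{sec:lower} proves their lower bounds.

\subsection{Technical Overview}

Our proof of Theorem~\ref{thm:local} builds on the hypergraph birthday lemma of \cite{CFP24}. Their tester first draws a \emph{sketch}, a small random sample that represents the unknown distribution. The sketch confines the search for violations, and a birthday paradox argument then finds one. They sort the sketch using queries, which we do not have. Our proofs also use random samples that we call sketches, but these appear only in the analysis, where they can be larger than the tester's sample.

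Consider first a $t$-local class of VC dimension $d$. The birthday lemma of \cite{CFP24} takes a fractional matching of violations and reduces its support to $|X|$ edges by Carath\'eodory's theorem. We keep the fractional matching but use it to define a distribution $\nu\le\calD/\eps$ under which $f$ is $(1/t)$-far from $\calC$. We then draw a sketch of $O(t^2d)$ points from $\nu$. By uniform convergence, $f$ is far from $\calC$ on the sketch, so the sketch holds $\Omega(d)$ disjoint violations. Keeping each point with probability about $d^{-1/t}$ retains one of them. Finally, a random subset of a random sample is itself a random sample, so the tester never has to draw the rest of the sketch.

Theorem~\ref{thm:main} uses a sketch against the tester. Suppose $f$ is far from $\calC$ under $\calD$, but $m$ samples rarely contain a violation. Then a sketch of $m$ points supports a yes-instance. If the sketch is weighted uniformly, the tester can tell it from $\calD$ after about $\sqrt m$ samples, because points start to repeat. This is the source of the quadratic bound.

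To go further we change the no-instance too. Adding a little mass to $\calD$ cannot bring $f$ much closer to $\calC$, so we may add a second sketch of total weight about $\eta$. We choose the weights in the two sketches so that, for every $j$, almost the same number of points is seen exactly $j$ times. Both sketches are drawn from $\calD$, so the locations of these points reveal nothing more. The two instances then look alike for about $\eta m/\log m$ samples.

The weights come from the moment-matching method for support-size estimation \cite{RRSS09,VV17}, in the Chebyshev form of Wu and Yang \cite{WY19}. Its use in testing functions is due to \cite{BFH21}. What is new here is to place the weights on samples from an arbitrary hard distribution and to keep that whole distribution inside the no-instance. This removes all assumptions on the class.

\section{Preliminaries}\label{sec:prelim}

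\noindent\textbf{Notation.} Logarithms are in base $2$. We write $\Poi(z)$ for the Poisson distribution with mean $z$, and $\varphi_j(z)=e^{-z}z^j/j!$ for its mass at $j$. For a measure $\xi$ on $X$, its total mass is $|\xi|$. For a real $a$, let $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.\medskip

\noindent\textbf{Distribution-free Testing.} Let $\dist_\calD(f,\calC)=\min_{g\in\calC}\Pr_{x\sim\calD}[f(x)\ne g(x)]$. We say that $(f,\calD)$ is \emph{$\eps$-far} if this is at least $\eps$. A tester receives $q$ independent labeled samples. For every $\calD$, it must accept with probability at least $2/3$ if $f\in\calC$, and reject with probability at least $2/3$ if $(f,\calD)$ is $\eps$-far. The least positive $q$ for which a tester exists is $\sam(\calC,\eps)$. A tester is \emph{one-sided} if it never rejects a member of $\calC$.\medskip

\noindent\textbf{Violations.} The \emph{violation hypergraph} of $f$ has vertex set $X$, and its edges are the minimal violations. They are nonempty because $\calC$ is nonempty. The following observation is standard \cite{DR11,Fei26}.

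\begin{lemma}\label{lem:cover}
Every minimal vertex cover of the violation hypergraph has the form $\{x:f(x)\ne g(x)\}$ for some $g\in\calC$. Hence, if $(f,\calD)$ is $\eps$-far, every vertex cover has mass at least $\eps$.
\end{lemma}
\begin{proof}
If $K$ is a vertex cover, then $X\setminus K$ is not a violation, so some $g\in\calC$ agrees with $f$ outside $K$. The set where $f$ and $g$ differ meets every violation. It is therefore a vertex cover inside $K$, and it equals $K$ when $K$ is minimal.
\end{proof}

For a fixed pair $(f,\calD)$, let $\kappa(s)$ be the probability that $s$ samples contain no violation. This function is non-increasing. Splitting a sample into two halves shows that
\begin{equation}\label{eq:submult}
\kappa(2s)\le\kappa(s)^2.
\end{equation}
The \emph{birthday number} $\bd(\calC,\eps)$ is the least positive $s$ such that $\kappa(s)\le1/3$ for every $\eps$-far pair.

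\begin{algorithm}[t]
\caption{$\textsc{TestConsistency}(f,\calD,s)$}\label{alg:test}
\begin{algorithmic}[1]
\Require Labeled samples of $f$ from $\calD$, and a positive integer $s$
\State Draw $(x_1,f(x_1)),\dots,(x_s,f(x_s))$
\State \textbf{accept} if some $g\in\calC$ has $g(x_i)=f(x_i)$ for all $i$; otherwise \textbf{reject}
\end{algorithmic}
\end{algorithm}

With $s=\bd(\calC,\eps)$, Algorithm~\ref{alg:test} is a one-sided tester, so $\sam(\calC,\eps)\le\bd(\calC,\eps)$. No one-sided tester uses fewer samples, because a sample that fits some $g\in\calC$ also arises with positive probability from $(g,\calD)$.

\subsection{Birthday Paradox Lemmas}

Our first lemma says that suitable weights hide the repetitions in a sketch.

\begin{definition}[Weighted sketch]
A \emph{plan} $\calP$ consists of a number $c\ge0$ and finitely many pairs $(n_i,w_i)$ with $n_i\ge0$ and $w_i>0$. It defines a random measure $\xi=\textsc{Sketch}(\calD,\calP)$ by Algorithm~\ref{alg:sketch}. The \emph{Poisson sample} of $\xi$ is the multiset that contains each $x\in X$ independently $\Poi(\xi(x))$ times.
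\end{definition}

\begin{algorithm}[t]
\caption{$\textsc{Sketch}(\calD,\calP)$}\label{alg:sketch}
\begin{algorithmic}[1]
\Require A distribution $\calD$ and a plan $\calP=(c,(n_i,w_i)_i)$
\State Set $\xi\gets c\cdot\calD$
\For{each $i$}
\State Draw $N_i\sim\Poi(n_i)$, and then draw $N_i$ independent \emph{sketch points} from $\calD$
\State For each of these points $x$, add $w_i$ to $\xi(x)$
\EndFor
\State \Return $\xi$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:hide}
Let $q\ge1$ be an integer, $\eta\in(0,1/2]$ and $Q=200q$. There are plans $\calP_\yes$ and $\calP_\no$ with the following properties.
\begin{enumerate}
\item $\calP_\yes$ has $c=0$ and $\sum_i n_i=O(q\log(2q)/\eta)$.
\item $\calP_\no$ has $c=Q$ and $\sum_i n_iw_i\le\eta Q/100$.
\item For every $\calD$, the Poisson samples of $\textsc{Sketch}(\calD,\calP_\yes)$ and $\textsc{Sketch}(\calD,\calP_\no)$ are within total variation distance $0.01$. Here the randomness includes that of the sketch.
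\end{enumerate}
\end{lemma}

The second lemma is the hypergraph lemma of \cite{CFP24}, with a VC dimension in place of the number of vertices.

\begin{lemma}\label{lem:hyper}
Let $G=(V,E)$ be a finite hypergraph whose edges are nonempty and have size at most $t$. Suppose that the family of minimal vertex covers of $G$ has VC dimension at most $d$, for an integer $d\ge1$. Let $\mu$ be a distribution on $V$ that gives mass at least $\eps$ to every vertex cover. Then $O(t^2d^{1-1/t}/\eps)$ samples from $\mu$ contain an edge with probability at least $0.9$.
\end{lemma}

\section{Warm-up: Testing at a Fixed Distance}\label{sec:warmup}

We begin with an unweighted sketch. The resulting bound is essentially that of \cite{GR16}, and its proof is the template for Section~\ref{sec:general}.

\begin{proposition}\label{prop:quadratic}
For every class, $\bd(\calC,\eps)\le200\,\sam(\calC,\eps)^2$.
\end{proposition}
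\begin{proof}
Let $q=\sam(\calC,\eps)$ and $m=100q^2$, and fix an $\eps$-far pair $(f,\calD)$. Draw a list of $m$ points from $\calD$, and run the tester on $q$ uniformly random entries of the list, labeled by $f$. If the list contains no violation, these are samples from a yes-instance. So the tester accepts with probability at least $\frac23\kappa(m)$.

On the other hand, the $q$ positions are distinct with probability at least $0.99$. Conditioned on this, the entries are independent draws from $\calD$. Hence $\frac23\kappa(m)\le\frac13+0.01$, and \eqref{eq:submult} gives $\kappa(2m)<1/3$.
\end{proof}

This is the best possible bound when the distance parameter cannot change.

\begin{proposition}\label{prop:gap}
Let $\calC$ be the class of functions on $2d$ points with at most $d$ ones. Then $\bd(\calC,1/2)>d$ and $\sam(\calC,1/2)=O(\sqrt d)$.
\end{proposition}
\begin{proof}
If $f$ has $k>d$ ones, its distance to $\calC$ is the mass of its $k-d$ lightest ones, which is at most $(k-d)/k$. So the only $(1/2)$-far pair is the constant function $1$ with the uniform distribution. Every violation has more than $d$ points, which proves the first claim.

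For the second, use a uniformity test that distinguishes the uniform distribution from those at total variation distance at least $1/4$ from it. Such a test needs $O(\sqrt d)$ samples \cite{Pan08}. Reject if all labels are $1$ and the test reports uniformity. The far pair is rejected with probability at least $2/3$. Now let $f\in\calC$. If $\calD(f^{-1}(0))\ge1/4$, the label $0$ appears with probability at least $2/3$. Otherwise $\calD$ has mass above $3/4$ on at most half of the points, so it is $(1/4)$-far from uniform.
\end{proof}

The same class shows that Theorem~\ref{thm:main} has no analogue for testers with queries. Estimating the fraction of ones with $O(1/\eps^2)$ queries gives a two-sided distribution-free tester, while a one-sided tester must still see more than $d$ points.

\section{Testing Algorithm for Arbitrary Classes}\label{sec:general}

We now show that \textsc{TestConsistency} competes with every tester. Fix a two-sided tester $\mathsf{ALG}$ for distance $(1-\eta)\eps$ that uses $q$ samples, and fix an $\eps$-far pair $(f,\calD)$. Let $Q$, $\calP_\yes$ and $\calP_\no$ be given by Lemma~\ref{lem:hide}.

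\subsection{Running the tester on a sketch}

For a plan $\calP$, consider the following experiment. Draw $\xi=\textsc{Sketch}(\calD,\calP)$, and draw its Poisson sample. If the sample has fewer than $q$ points, accept. Otherwise put it in uniformly random order, label the first $q$ points by $f$, and return the answer of $\mathsf{ALG}$ on them.

Conditioned on $\xi$ and on any sample size of at least $q$, the points given to $\mathsf{ALG}$ are independent draws from $\xi/|\xi|$. Let $a_\yes$ and $a_\no$ be the acceptance probabilities for the two plans. The experiment depends on $\xi$ only through its Poisson sample, so Lemma~\ref{lem:hide} gives
\begin{equation}\label{eq:close}
a_\yes\le a_\no+0.01.
\end{equation}
Let $m=\lceil100\sum_in_i\rceil$, where the $n_i$ are those of $\calP_\yes$. Then $m=O(q\log(2q)/\eta)$.

\begin{lemma}\label{lem:yes}
$a_\yes\ge0.66\,\kappa(m)$.
\end{lemma}
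\begin{proof}
Since $c=0$, the measure $\xi$ is supported on the sketch points. By Markov's inequality there are at most $m$ of them with probability at least $0.99$. Given their number, they are independent draws from $\calD$. So with probability at least $0.99\,\kappa(m)$, some $g\in\calC$ agrees with $f$ on the support of $\xi$. For any such $\xi$, the experiment either accepts outright or runs $\mathsf{ALG}$ on the yes-instance $(g,\xi/|\xi|)$. It therefore accepts with conditional probability at least $2/3$.
\end{proof}

\begin{lemma}\label{lem:no}
$a_\no\le1/3+0.02$.
\end{lemma}
\begin{proof}
The sketch points have expected total weight at most $\eta Q/100$. So $|\xi|\le(1+\eta)Q$ with probability at least $0.99$. When this holds, we have pointwise
\[
\frac{\xi}{|\xi|}\ge\frac{Q\cdot\calD}{(1+\eta)Q}\ge(1-\eta)\calD.
\]
Then $(f,\xi/|\xi|)$ is $(1-\eta)\eps$-far, and $\mathsf{ALG}$ accepts it with probability at most $1/3$.

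We always have $|\xi|\ge Q$. By Chebyshev's inequality, the Poisson sample has fewer than $q$ points with probability at most $Q/(Q-q)^2<0.01$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality was noted in Section~\ref{sec:prelim}. For the second, \eqref{eq:close} and Lemmas~\ref{lem:yes} and~\ref{lem:no} give $0.66\,\kappa(m)\le1/3+0.03$, so $\kappa(m)<0.56$. By \eqref{eq:submult}, $\kappa(2m)<1/3$. The number $m$ depends only on $q$ and $\eta$, and the far pair was arbitrary. Hence $\bd(\calC,\eps)\le2m=O(q\log(2q)/\eta)$.
\end{proof}

\section{Testing Algorithm for Local Classes}\label{sec:local}

The algorithm is again \textsc{TestConsistency}. In each case we bound the VC dimension that appears in Lemma~\ref{lem:hyper}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $(f,\calD)$ be $\eps$-far. By Lemma~\ref{lem:cover}, every vertex cover of the violation hypergraph has mass at least $\eps$, and every minimal one has indicator function $f\oplus g$ for some $g\in\calC$. The class $\{f\oplus g:g\in\calC\}$ shatters the same sets as $\calC$. So Lemma~\ref{lem:hyper} applies with parameters $t$ and $d$.
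\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:graphs}]
The minimal violations of a graph $f$ are the edge sets of its copies of $H$, so the class is $t$-local. A shattered set of pairs can be labeled all ones, so it is $H$-free. The VC dimension is thus at most $\ex(n,H)$, and Theorem~\ref{thm:local} applies.

For the two explicit bounds, use $\ex(n,H)\le n^2$ and $\ex(n,K_{2,r})=O(n^{3/2})$ \cite{KST54}, noting that $K_{2,r}$ has $2r$ edges.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:poset}]
The minimal violations of $f$ are the pairs $x<y$ with $f(x)=1$ and $f(y)=0$. They form a bipartite graph with sides $f^{-1}(1)$ and $f^{-1}(0)$.

Suppose that its minimal vertex covers shatter a set $S$. Let $S'$ consist of at least half of $S$, all on one side. For each $u\in S'$ there is a minimal cover $K$ with $K\cap S=\{u\}$. By minimality, $u$ has a neighbor $u^*\notin K$. Since $K$ is a cover, $u^*$ has no other neighbor in $S$. The pairs $\{u,u^*\}$ therefore form an induced matching, which shows that $|S'|\le m(P)$. Now apply Lemmas~\ref{lem:cover} and~\ref{lem:hyper} with $t=2$ and $d=2m(P)$.
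\end{proof}

\section{Birthday Paradox Lemmas}\label{sec:birthday}

\subsection{Birthday Paradox for Weighted Sketches}

We first write the law of the constant $0$, up to a small error, as a signed mixture of Poisson distributions whose means are not too small. The argument follows \cite{WY19}.

\begin{lemma}\label{lem:cheb}
Let $k\ge1$ be an integer and $\delta\in(0,1]$. There are reals $\ell_0,\dots,\ell_k$ and $w_0,\dots,w_k\ge\delta/(40k)$ such that
\[
\sum_i\ell_i^-\le\delta,\qquad \sum_i\ell_i^+\le2,\qquad\text{and}\qquad
\sum_{j\ge0}\Big|\sum_i\ell_i\varphi_j(w_i)-\varphi_j(0)\Big|\le3\cdot2^{-k}.
\]
\end{lemma}
\begin{proof}
Let $y=\delta/k^2$, and define
\[
w_i=\frac k{40}\left(1+y-\cos\frac{i\pi}k\right)\qquad\text{and}\qquad \ell_i=\prod_{j\ne i}\frac{w_j}{w_j-w_i}.
\]
Then $\delta/(40k)=w_0<\dots<w_k\le3k/40$, and $\ell_i$ has sign $(-1)^i$. By Lagrange interpolation,
\begin{equation}\label{eq:lagrange}
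\sum_i\ell_iF(w_i)=F(0)\qquad\text{for every polynomial $F$ of degree at most $k$.}
\end{equation}
Taking $F=1$ gives $\sum_i\ell_i=1$. Next take $F(w)=T_k(1+y-40w/k)$, where $T_k$ is the Chebyshev polynomial. Then $F(w_i)=(-1)^i$, so $\sum_i|\ell_i|=T_k(1+y)$. Write $1+y=\cosh\theta$, and note that $\theta^2\le2y$. We get
\[
\sum_i|\ell_i|=\cosh(k\theta)\le e^{k^2\theta^2/2}\le e^\delta\le1+2\delta.
\]
The first two inequalities follow.

For the third, expand $\varphi_j(w)=\sum_{r\ge0}(-1)^rw^{j+r}/(j!\,r!)$. The terms with $j+r\le k$ cancel by \eqref{eq:lagrange}, and the others vanish at $w=0$. Grouping the remaining terms by $n=j+r$, the sum is at most
\[
\sum_i|\ell_i|\sum_{n>k}\frac{(2w_i)^n}{n!}\le3\sum_{n>k}\left(\frac{2e\cdot3k}{40n}\right)^n\le3\sum_{n>k}2^{-n}=3\cdot2^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Apply Lemma~\ref{lem:cheb} with $\delta=\eta/100$ and $k=\lceil\log(300Q)\rceil$. Both plans use the weights $w_i$. We set
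\[
\calP_\yes:\quad c=0,\quad n_i=\frac{Q\ell_i^+}{w_i};\qquad\qquad
\calP_\no:\quad c=Q,\quad n_i=\frac{Q\ell_i^-}{w_i}.
\]
The first plan has $\sum_in_i\le80Qk/\delta=O(q\log(2q)/\eta)$, and the second has $\sum_in_iw_i\le\delta Q$. This proves items 1 and 2.

For item 3, we generate the Poisson sample of a plan in \emph{clusters}. Each sketch point of weight $w_i$ contributes $\Poi(w_i)$ copies of itself, which form one cluster. The term $c\cdot\calD$ contributes $\Poi(c)$ independent draws from $\calD$, each a cluster of size one. Different clusters may land on the same element of $X$. Since independent Poisson variables add, this process gives the correct distribution.

By Poisson thinning, the numbers of clusters of sizes $j=1,2,\dots$ are independent Poisson variables. Their means are
\[
z_j=\sum_in_i\varphi_j(w_i)+c\cdot\mathbf 1[j=1]=\frac1j\left(\sum_in_iw_i\,\varphi_{j-1}(w_i)+c\,\varphi_{j-1}(0)\right).
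\]
Given these numbers, the locations of the clusters are independent draws from $\calD$, under either plan. So it suffices to compare the cluster counts. The total variation distance between $\Poi(z)$ and $\Poi(z')$ is at most $|z-z'|$. Hence the distance between the two samples is at most
\[
\sum_{j\ge1}\big|z_j^\yes-z_j^\no\big|=\sum_{j\ge1}\frac Qj\Big|\sum_i\ell_i\varphi_{j-1}(w_i)-\varphi_{j-1}(0)\Big|\le3Q\cdot2^{-k}\le0.01.\qedhere
\]
\end{proof}

\subsection{Hypergraph Birthday Paradox}

The next lemma isolates the part of the distribution that carries the edges. It uses the fractional matching argument of \cite{CFP24}.

\begin{lemma}\label{lem:zoom}
Under the assumptions of Lemma~\ref{lem:hyper}, there is a distribution $\nu\le\mu/\eps$ that gives mass at least $1/t$ to every vertex cover.
\end{lemma}
\begin{proof}
Choose $\lambda_e\ge0$, for $e\in E$, to maximize $\sum_e\lambda_e$ subject to
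\[
L(v):=\sum_{e\ni v}\lambda_e\le\mu(v)\qquad\text{for all $v\in V$.}
\]
The vertices with $L(v)=\mu(v)$ form a vertex cover, since otherwise some $\lambda_e$ could be increased. So $|L|\ge\eps$, and $\nu=L/|L|$ satisfies $\nu\le\mu/\eps$. Every vertex cover $K$ has $L(K)\ge\sum_e\lambda_e\ge|L|/t$.
\end{proof}

We also use uniform convergence \cite[Theorem 6.8]{SB14}. There is an absolute constant $c_0$ with the following property. For a set family of VC dimension at most $d$ and any distribution, a sample of size at least $c_0d/\alpha^2$ estimates the masses of all sets in the family to within $\alpha$, with probability at least $0.99$.

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
Let $\nu$ be given by Lemma~\ref{lem:zoom}. Fix an integer $C\ge\max(10,4c_0)$, and draw a sketch $v_1,\dots,v_M$ from $\nu$ with $M=Ct^2d$. By uniform convergence with $\alpha=1/(2t)$, with probability at least $0.99$ every minimal vertex cover contains $v_i$ for at least $M/(2t)$ positions $i$. Assume that this holds.

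Greedily remove sets of at most $t$ positions whose points form an edge. When this stops, the points at the remaining positions contain no edge, so some minimal vertex cover avoids all of them. Thus at least $M/(2t)$ positions were removed. They form at least $M/(2t^2)=Cd/2$ disjoint sets.

Now keep each position independently with probability $\rho=(10/(Cd))^{1/t}\le1$. The probability that none of the disjoint sets is kept entirely is at most
\[
(1-\rho^t)^{Cd/2}\le e^{-5}.
\]
The expected number of kept positions is $\rho M\le Ct^2d^{1-1/t}$. By Markov's inequality, at most $R=\lceil100Ct^2d^{1-1/t}\rceil$ positions are kept with probability at least $0.99$.

Altogether, with probability at least $0.97$, at most $R$ positions are kept and their points contain an edge. The kept positions are chosen independently of the sketch, so given these positions, their points are independent draws from $\nu$. It follows that $R$ samples from $\nu$ contain an edge with probability at least $0.97$.

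Finally, since $\eps\nu\le\mu$, we can generate a sample from $\mu$ by using $\nu$ with probability $\eps$ and another distribution otherwise. By Chebyshev's inequality, among $\lceil2R/\eps\rceil$ such samples at least $R$ come from $\nu$ with probability at least $0.99$.
\end{proof}

\section{Lower Bounds for Graphs and Posets}\label{sec:lower}

By Theorem~\ref{thm:main}, we only have to exhibit one far pair whose violations are hard to find.

\begin{lemma}\label{lem:isolated}
Let $t\ge2$. Suppose that some $f$ has $m$ pairwise disjoint minimal violations of size $t$ whose union contains no other minimal violation. Then $\sam(\calC,1/(2t))=\Omega(m^{1-1/t}/\log(2m))$.
\end{lemma}
\begin{proof}
Let $\calD$ be uniform on the union. Every $g\in\calC$ differs from $f$ on each of the $m$ violations, so $(f,\calD)$ is $(1/t)$-far. If $s\le m^{1-1/t}$, then $s$ samples contain a violation with probability at most $m(s/(tm))^t\le1/4$. So $\bd(\calC,1/t)>m^{1-1/t}$. Apply Theorem~\ref{thm:main} with $\eta=1/2$.
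\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:poset}]
Take $x_i,y_i$ as in the definition of $m(P)$. Let $f$ equal $1$ on the $x_i$ and $0$ elsewhere, and apply Lemma~\ref{lem:isolated} to the pairs $\{x_i,y_i\}$.
\end{proof}

For graphs, we need many edge-disjoint copies of $H$ that create no further copy. We use the method of Ruzsa and Szemer\'edi \cite{RS78}, as developed by Alon \cite{Alo02}. For $K_{2,r}$ we adapt the parabola construction of Timmons and Verstra\"ete \cite{TV15}.

The starting point is Behrend's theorem \cite{Beh46,Alo02}. For every fixed $J\ge2$ and all $N$, there is a set $A\subseteq\{1,\dots,N\}$ of size $Ne^{-O(\sqrt{\log N})}$ in which $a_1+\dots+a_J=Ja_0$ has only constant solutions. By repeating variables and padding with $a_0$, the same holds for every equation
\begin{equation}\label{eq:behrend}
c_1a_1+\dots+c_ka_k=(c_1+\dots+c_k)\,a_0
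\end{equation}
with positive integer coefficients of sum at most $J$. If $p>JN$ is prime, it also holds modulo $p$.

Let $V(H)=\{1,\dots,v\}$, let $\lambda_i=2^i$, and let $J=2^{v+1}$. Fix $b\in\{1,2\}$ and a prime $p=\Theta(n^{1/b})$ with $vp^b\le n$. Take $A$ as above with $N=\lfloor(p-1)/J\rfloor$. Put $\gamma(a)=a$ if $b=1$, and $\gamma(a)=(a,a^2)$ if $b=2$.

The graph $G$ has vertex set $V(H)\times\mathbb F_p^b$, padded with isolated vertices. We say that $(i,y)$ lies in \emph{part} $i$. For each $x\in\mathbb F_p^b$ and $a\in A$, we \emph{plant} a copy of $H$ on the vertices $(i,x+\lambda_i\gamma(a))$, and we call $a$ the \emph{slope} of its edges. An edge determines its slope, and the slope together with one endpoint determines $x$. So the planted copies are edge-disjoint, and their number is
\begin{equation}\label{eq:count}
m=p^b|A|=n^{1+1/b}e^{-O(\sqrt{\log n})}.
\end{equation}

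\begin{lemma}\label{lem:increasing}
A cycle of $G$ that visits parts $i_1<i_2<\dots<i_k$ in this order, one vertex in each, lies in a single planted copy.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_{k-1}$ be the slopes of the first $k-1$ edges, and let $a_0$ be the slope of the closing edge. Comparing first coordinates gives $\sum_{j<k}(\lambda_{i_{j+1}}-\lambda_{i_j})a_j=(\lambda_{i_k}-\lambda_{i_1})a_0$ in $\mathbb F_p$. By \eqref{eq:behrend}, all slopes are equal. Two edges that share a vertex and a slope belong to the same planted copy.
\end{proof}

\begin{lemma}\label{lem:squares}
If $b=2$, then the vertices of any $4$-cycle of $G$ lie in four different parts.
\end{lemma}
\begin{proof}
Adjacent vertices lie in different parts. So suppose that opposite vertices $u,u'$ lie in part $i$, and that the other two vertices $z,z'$ lie in parts $j$ and $k$. Let $c=\lambda_i-\lambda_j$ and $c'=\lambda_i-\lambda_k$. Let $a_1,a_2,a_3,a_4$ be the slopes of $uz$, $u'z$, $uz'$ and $u'z'$. Computing the difference between $u$ and $u'$ in two ways gives
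\[
c\,\big(\gamma(a_1)-\gamma(a_2)\big)=c'\,\big(\gamma(a_3)-\gamma(a_4)\big)\ne0.
\]
Hence $a_1\ne a_2$ and $c(a_1-a_2)=c'(a_3-a_4)$. Dividing the second coordinate by the first gives $a_1+a_2=a_3+a_4$.

If $j=k$, then $c=c'$. It follows that $a_1=a_3$ and $z=z'$, a contradiction. If $j\ne k$, then $c\ne\pm c'$, because distinct powers of two contain no three-term progression. Eliminating $a_4$ gives
\[
(c+c')a_1+(c'-c)a_2-2c'a_3=0.
\]
The three coefficients are nonzero, sum to zero, and have absolute value at most $J$. After rearranging, this is an instance of \eqref{eq:behrend}. So $a_1=a_2$, again a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:graphs}]
By Lemma~\ref{lem:isolated} and \eqref{eq:count}, it suffices to show that every copy of $H$ in $G$ is planted. For this it is enough that all its edges lie in one planted copy. We take $b=1$ in the first two cases below and $b=2$ in the third.

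\emph{$H$ is triangle-connected.} A triangle of $G$ meets three different parts, so it lies in one planted copy by Lemma~\ref{lem:increasing}. The planted copies are edge-disjoint, so two triangles with a common edge lie in the same one. Hence so do all edges of a copy of $H$.

\emph{$H$ is an odd cycle.} Number its vertices in cyclic order. A $v$-cycle of $G$ projects to a closed walk in $H$ with $v$ steps, each equal to $\pm1$ modulo $v$. The sum of the steps is odd and divisible by $v$, so all steps have the same sign. Lemma~\ref{lem:increasing} applies.

\emph{$H=K_{2,r}$.} Number its vertices so that $\{1,3\}$ is a side of size two. Any two vertices of $K_{2,r}$ lie on a common $4$-cycle. By Lemma~\ref{lem:squares}, a copy of $H$ in $G$ therefore has exactly one vertex in each part, and it projects isomorphically onto $H$. For every $k\ge4$, Lemma~\ref{lem:increasing} applies to its $4$-cycle through parts $1,2,3,k$. These cycles cover all its edges and share the edge between parts $1$ and $2$. So they lie in the same planted copy.
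\end{proof}

\end{document}
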